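\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\schi}{s\chi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist{itemsep=0.1em, topsep=0.2em}

\title{Strong Colourings of Random Graphs and of Graphs with Small Codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong chromatic number of a graph is the least $k$ such that, however the vertices are divided into parts of size $k$, some proper $k$-colouring uses every colour once in each part. It always exceeds the maximum degree $\Delta$, and it can reach $2\Delta$. Loh and Sudakov proved that for the random graph $\Gnp$ it is typically exactly $\Delta+1$ if $p \gg n^{-1/3}\log^{4/3} n$ and $p$ is bounded away from $1$, and they asked for which other densities this is true. We show that it remains true down to polylogarithmic average degree. This follows from a deterministic result: every large $n$-vertex graph in which no two vertices have more than $\Delta/(\log n)^{40}$ common neighbours has strong chromatic number exactly $\Delta+1$.
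\end{abstract}

\section{Introduction}

The study of strong colourings goes back to Alon~\cite{Alon88} and Fellows~\cite{Fellows}. Its best known instance is the `cycle plus triangles' problem of Erd\H{o}s, solved by Fleischner and Stiebitz~\cite{FS}: a cycle on $3n$ vertices remains $3$-colourable when $n$ disjoint triangles are added to it. The general notion is the following.

\begin{definition}
Let $\cP$ be a partition of the vertices of a graph $G$ into sets of size $k$. A \emph{strong colouring} of $G$ with respect to $\cP$ is a proper $k$-colouring in which each set of $\cP$ receives all $k$ colours. We say that $G$ is \emph{strongly $k$-colourable} if, after adding fewer than $k$ isolated vertices to make its order divisible by $k$, it has a strong colouring with respect to every such partition. The least such $k$ is the \emph{strong chromatic number} $\schi(G)$.
\end{definition}

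A graph of maximum degree $\Delta$ satisfies $\schi(G) \ge \Delta+1$. Indeed, if $k \le \Delta$ then we can fill a part with neighbours of a single vertex, which leaves no colour for that vertex. More colours may be needed: placing the two sides of $K_{\Delta,\Delta}$ in two different parts forces $2\Delta$ of them. The strong colouring conjecture asserts that $2\Delta$ colours always suffice. Alon~\cite{Alon92} proved a bound linear in $\Delta$, and Haxell~\cite{Hax04,Hax08} improved it to $3\Delta-1$ and then to $(11/4+o(1))\Delta$. A fractional version of the conjecture is due to Aharoni, Berger, and Ziv~\cite{ABZ}, and for graphs of linear maximum degree an asymptotic version is due to Lo and Sanhueza-Matamala~\cite{LoSM}.

The example $K_{\Delta,\Delta}$ has many vertices with the same neighbourhood. In this paper we show that if neighbourhoods overlap only a little, and $\Delta$ is at least polylogarithmic in the number of vertices, then the trivial bound $\Delta+1$ is exact. In particular, this determines the strong chromatic number of sparse random graphs.

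\subsection{Results}

\paragraph{Random graphs.}
Loh and Sudakov~\cite{LS08} proved that if $p$ is bounded away from $1$ and $p \gg (\log^4 n/n)^{1/3}$, then asymptotically almost surely\footnote{That is, with probability tending to $1$ as $n \to \infty$. We abbreviate this to a.a.s.} $\schi(\Gnp) = \Delta+1$, where $\Delta$ is the maximum degree of the graph. For $p \gg (\log n/n)^{1/2}$ they obtained the weaker estimate $(1+o(1))\Delta$. For $p \ge \log^4 n/n$ they found a single colour class, that is, an independent transversal, in parts of size $(1+o(1))\Delta$. They named the range $p \le n^{-1/2}$ as the main open problem, and asked for which $p$ the value is precisely $\Delta+1$. We answer this for all densities from a polylogarithmic factor above the connectivity threshold.

\begin{theorem}\label{thm:random}
Let $\eps>0$ be a constant and let $(\log n)^{42}/n \le p \le 1-\eps$. Then $G \sim \Gnp$ a.a.s.\ satisfies $\schi(G) = \Delta(G)+1$.
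\end{theorem}

We have not tried to optimise the exponent. Our argument does need some power of $\log n$, and we do not settle the question for smaller $p$.

\paragraph{Graphs with small codegrees.}
Sparsity assumptions in this area have usually concerned the partition. Loh and Sudakov~\cite{LS07} showed that if every vertex has $o(\Delta)$ neighbours in each part, then parts of size $(1+o(1))\Delta$ have an independent transversal and parts of size $(2+o(1))\Delta$ admit a strong colouring. They conjectured that $(1+o(1))\Delta$ is enough for a strong colouring too. Glock and Sudakov~\cite{GS} proved an approximate form of this conjecture, and a recent preprint of Zhang~\cite{Zhang} proves it in full. These results lose a factor $1+o(1)$, and they do not apply when a part is close to the neighbourhood of a vertex, as in the lower bound above. Our main result makes no assumption on the partition and has no error term. We write $\Delta_2(G)$ for the largest number of common neighbours of two distinct vertices of $G$.

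\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, and let $G$ be a graph with $n$ vertices and maximum degree $\Delta \ge 2$. If $\Delta_2(G) \le \Delta/(\log n)^{40}$, then $\schi(G) = \Delta+1$.
\end{theorem}

For example, every large graph with no $4$-cycle and with $\Delta \ge (\log n)^{40}$ has strong chromatic number $\Delta+1$. The argument of~\cite{LS08} for the exact value relies on the gap between the two largest degrees of $\Gnp$. Theorem~\ref{thm:main} needs no such gap, and applies equally to regular graphs.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects our tools and introduces \emph{systems}, in which parts may overlap slightly. In Section~\ref{sec:dominant} we use contractions to remove all vertices which are adjacent to almost a whole part. This is where the exact number of colours matters. In Section~\ref{sec:colouring} we colour the resulting system by a random process and deduce Theorems~\ref{thm:random} and~\ref{thm:main}.

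\section{Preliminaries}\label{sec:prelim}

We write $N_G(v)$ and $\deg_G(v)$ for the neighbourhood and the degree of a vertex $v$ in a graph $G$, and $[k]$ for $\{1,\dots,k\}$. Logarithms are natural unless a base is given. For a matrix $q$, a set of rows $A$ and a set of columns $Y$, the sum of the entries in $A \times Y$ is denoted by $q(A,Y)$. Here we do not distinguish between an element and the set containing only that element.

We need two tail estimates. For the first see~\cite[Section 2.1]{JLR}.

\begin{lemma}[Chernoff bounds]\label{lem:chernoff}
Let $X$ be a sum of independent indicator variables with $\E X \le \mu$. Then $\Pr[X \ge 4\mu/3] \le e^{-\mu/27}$, and $\Pr[X \ge t] \le e^{-t}$ for every $t \ge 7\mu$.
\end{lemma}

The second is a special case of Freedman's inequality~\cite{Freedman}, since a variable with values in $[0,R]$ has variance at most $R$ times its mean.

\begin{lemma}\label{lem:freedman}
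Let $\xi_1,\xi_2,\dots$ be adapted to a filtration $(\cF_t)$, and put $\bar\xi_t = \E[\xi_t \mid \cF_{t-1}]$. Suppose that always $0 \le \xi_t \le R$ and $\sum_t \bar\xi_t \le \mu$. Then for every $a>0$,
\[
\Pr\Big[\, \Big|\sum_{s \le t} (\xi_s - \bar\xi_s)\Big| \ge a \text{ for some } t \Big] \le 2\exp\Big(-\frac{a^2}{2R(\mu+a)}\Big).
\]
\end{lemma}

Parts will be coloured with the help of the following standard fact.

\begin{lemma}\label{lem:matching}
Let $q$ be a non-negative $m \times m$ matrix with $q(A,Y) \ge |A|+|Y|-m$ for all sets of rows $A$ and columns $Y$. Then there is a random bijection from the rows to the columns which sends $i$ to $j$ with probability at most $q(i,j)$, for all $i$ and $j$.
\end{lemma}
\begin{proof}
Join a source to every row and every column to a sink by arcs of capacity $1$, and row $i$ to column $j$ by an arc of capacity $q(i,j)$. Every cut has capacity $(m-|A|)+q(A,Y)+(m-|Y|) \ge m$ for some $A$ and $Y$. A maximum flow thus gives a doubly stochastic matrix bounded by $q$. By Birkhoff's theorem this is a convex combination of permutation matrices.
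\end{proof}

\subsection{Systems and contractions}

From now on $L$ and $k$ are integers, $L$ is sufficiently large, and
\[
k \ge L^{39}, \qquad \beta = L^{-3}, \qquad \theta = L^{-8}, \qquad h = L^{11}.
\]
Asymptotic notation refers to $L \to \infty$, and the implicit constants are absolute.

\begin{definition}
A \emph{system} consists of a graph $H$, a family of independent sets of size $k$ called \emph{parts}, and for each vertex a part containing it, called its \emph{home}. A vertex of a part $P$ whose home is not $P$ is a \emph{guest} of $P$, and we require that each part has at most one guest. A \emph{colouring} of the system is a proper colouring of $H$ with colours from $[k]$ which is injective on every part.
\end{definition}

We write $P^\circ$ for the set of vertices whose home is $P$, so the sets $P^\circ$ partition $V(H)$. Given a graph and a partition into sets of size $k$, deleting the edges inside these sets produces a system without guests. Its colourings are precisely the strong colourings of the graph.

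A set of vertices is \emph{admissible} if it is independent and meets every part at most once. Suppose that $V(H)$ is partitioned into admissible sets. We say that an edge of $H$ \emph{survives} if no part meets both of the sets containing its ends. To \emph{contract} the sets, we make each of them a vertex, join two of them if there is a surviving edge between them, and replace each part by the $k$ sets which meet it. If homes can be chosen so that the result is a system, then each of its colourings gives a colouring of the original system.

Our aim is to arrive at a system of the following kind.

\begin{definition}
A system with graph $\Gamma$ is \emph{scattered} if the following holds:
\begin{enumerate}[leftmargin=3.2em, label=(S\arabic*)]
\item\label{S1} $\Delta(\Gamma) \le 2k$,
\item\label{S2} for every set $Y$ of at most $3k$ vertices, fewer than $h$ vertices have at least $\theta k$ neighbours in $Y$,
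\item\label{S3} for every part $P$ and vertex $v \notin P$, at least $\beta k$ vertices of $P$ are not adjacent to $v$.
\end{enumerate}
\end{definition}

\section{Dominant vertices}\label{sec:dominant}

A graph with small codegrees and maximum degree less than $k$ satisfies \ref{S1} and \ref{S2}, but a badly chosen partition may violate \ref{S3} at every part. The next proposition shows that this can be repaired.

\begin{proposition}\label{prop:contract}
Let $G$ be a graph with at most $2^L$ vertices, $\Delta(G) \le k-1$ and $\Delta_2(G) \le k/L^{39}$, and let $\cP$ be a partition of $V(G)$ into sets of size $k$. Then there is a scattered system with at most $2^L$ vertices, every colouring of which gives a strong colouring of $G$ with respect to $\cP$.
\end{proposition}

\paragraph{Proof overview.}
A vertex $u$ which is adjacent to almost all of a part $P$ has to share its colour with one of its few non-neighbours in $P$. We choose one of them in advance and identify it with $u$. The chosen vertex may be of the same kind as $u$, so we end up contracting paths in an auxiliary digraph. These paths can be kept independent because $u$ has more non-neighbours in $P$ than neighbours outside $P$. Loh and Sudakov~\cite{LS08} used this count for the vertex of maximum degree.

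Two further things can go wrong. A long path may collect too many edges, which we avoid by moving into the smaller branch whenever there is a choice. Also, the contractions may create new violations of \ref{S3}, which we avoid by tossing a coin between two almost disjoint routes. For two routes to exist, we first have to carry out all identifications in which there is no choice.

\begin{lemma}\label{lem:reduce}
Under the assumptions of Proposition~\ref{prop:contract} there is a system whose graph $H$ is isomorphic to a subgraph of $G$, every colouring of which gives a strong colouring of $G$ with respect to $\cP$, and which satisfies:
\begin{enumerate}[leftmargin=3.2em, label=(R\arabic*)]
\item\label{R1} if the home of $v$ has a guest, then $\deg_H(v) \le k-2$,
\item\label{R2} no vertex has more than $\Delta_2(G)+1$ neighbours in a part which has a guest,
\item\label{R3} no vertex has $k-1$ neighbours in a single part.
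\end{enumerate}
\end{lemma}
\begin{proof}
Start from the system given by $G$ and $\cP$. We maintain an embedding $\iota$ of the current graph $H$ into $G$. For each part $P$ with a guest we also maintain a vertex $z_P \notin \iota(V(H))$ which is adjacent in $G$ to all of $\iota(P^\circ)$. These data imply \ref{R1} and \ref{R2}.

Suppose that $u$ has $k-1$ neighbours in a part $P$, and let $y$ be the remaining vertex of $P$. Then $u \notin P$ and $u$ has no other neighbours. By \ref{R1} and \ref{R2}, neither the home of $u$ nor $P$ has a guest. A part containing both $u$ and $y$ would have $y$ as its guest, and so would be the home of $u$. Hence $\{u,y\}$ is admissible. Contract it to a vertex $u'$ with the same home as $u$. Then $u'$ becomes the guest of $P$, and no other part gains a guest. No edge at $u$ survives, so we can set $\iota(u') = \iota(y)$ and $z_P = \iota(u)$. The sets $Q^\circ$ of the parts $Q$ which already had a guest are unchanged, so the vertices $z_Q$ remain valid. Each step reduces the number of vertices, and when no step is possible \ref{R3} holds.
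\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contract}]
We work in the system given by Lemma~\ref{lem:reduce}, and set $\tau = k/L^2$.

Suppose that a vertex $u$ has more than $2k/3$ neighbours in some part. By \ref{R2} this part has no guest. Parts without guests are disjoint, so the part is unique, and we denote it by $P(u)$. Note that $u \notin P(u)$, and that $P(u) \neq P(u')$ for $u \ne u'$ by the codegree bound. Put $X(u) = P(u) \setminus N_H(u)$, and call $u$ \emph{dominant} if $P(u)$ is defined and $|X(u)| < \tau$. The \emph{options} of a dominant vertex $u$ are the elements of $X(u)$. Its \emph{obstacles} are its neighbours outside $P(u)$, together with the guest of its home if there is one. By \ref{R1} and \ref{R3},
\begin{equation}\label{eq:count}
|X(u)| \ge 2 \qquad\text{and}\qquad u \text{ has at most } |X(u)|-1 \text{ obstacles}.
\end{equation}
Let $D$ be the digraph on $V(H)$ with an arc from every dominant vertex to each of its options.

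\begin{claim}\label{cl:admissible}
Let $u_1 \dots u_s$ be a directed path in $D$. Suppose that $u_j$ is not an obstacle of $u_i$ for any $i<j$, and that $u_1 \notin X(u_j)$ for all $j<s$. Then $\{u_1,\dots,u_s\}$ is admissible.
\end{claim}
\begin{proof}
The homes of $u_2,\dots,u_s$ are $P(u_1),\dots,P(u_{s-1})$, which are distinct and have no guests. If $u_iu_j$ is an edge with $i<j$, then $u_j \in P(u_i)$ because $u_j$ is not an obstacle of $u_i$. So $j=i+1$, contradicting $u_{i+1} \in X(u_i)$. Thus the set is independent. It follows that $u_1 \notin P(u_j)$ for $j<s$, so all $s$ homes are distinct. A part containing two of the vertices would therefore be the home of $u_1$ and have some $u_j$ as its guest. But then $u_j$ would be an obstacle of $u_1$.
\end{proof}

All in-degrees in $D$ are at most one, so its directed cycles are disjoint. We call a vertex \emph{cyclic} if it lies on one of them and \emph{acyclic} otherwise, and we call it a \emph{root} if its in-degree is zero. A cyclic vertex has exactly one cyclic option. For acyclic $y$, the set $T(y)$ of vertices reachable from $y$, including $y$, consists of acyclic vertices and spans a tree. The sets $T(y)$ are pairwise disjoint as $y$ ranges over the roots, and also as $y$ ranges over the acyclic options of one vertex.

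If $z$ is not dominant but $P(z)$ is defined, then all vertices of $P(z)$ are roots, and we define the \emph{zone} of $z$ as $Z(z) = \bigcup_{y \in P(z)} T(y)$. All other non-dominant vertices have an empty zone. Zones of distinct vertices are disjoint.

\medskip\noindent\textbf{Step 1: Standard paths.}
For each acyclic vertex $y$ we define a directed path $K(y)$ from $y$ to a non-dominant vertex, working upwards from the leaves of the trees. If $y$ is not dominant, then $K(y)$ consists of $y$ alone.

Let $u$ be a dominant vertex, cyclic or not, such that $K(y)$ is defined for all its acyclic options $y$. These paths are disjoint. Such an option $y$ is \emph{blocked} if $K(y)$ contains an obstacle of $u$, and \emph{open} otherwise. An obstacle of $u$ is \emph{loose} if it lies on none of these paths. An open option $y$ is \emph{safe} if the zone of the last vertex of $K(y)$ contains at most one loose obstacle of $u$.

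Let $m$ be the number of open options. By \eqref{eq:count}, the number of loose obstacles is at most $m-1$ if $u$ is acyclic and at most $m$ if $u$ is cyclic. We call $u$ \emph{forced} if this upper bound is zero, and \emph{free} otherwise. A forced vertex has no loose obstacles. Since zones are disjoint, a free acyclic vertex has at least $\lceil (m+1)/2 \rceil \ge 2$ safe options, and a free cyclic vertex has at least $\lceil m/2 \rceil \ge 1$.

Now suppose that $u$ is acyclic. If it is forced, let $s(u)$ be its only open option. If it is free, fix two safe options $s(u)$ and $s'(u)$ with $|T(s(u))| \le |T(s'(u))|$. In both cases $K(u)$ is $u$ followed by $K(s(u))$. For free $u$ we have $|T(s(u))| \le |T(u)|/2$, so each path $K(y)$ contains at most $L$ free vertices.

\medskip\noindent\textbf{Step 2: Detours.}
Call a dominant root $y$ \emph{flexible} if none of its options is the guest of its home. For such $y$ we define a second path. Put $b_0 = y$, and as long as $b_i$ is forced, let $b_{i+1}$ be a blocked option of $b_i$, which exists by \eqref{eq:count}.

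The vertex $b_{i+1}$ is not itself an obstacle of $b_i$. Indeed, it is not a neighbour of $b_i$. Nor is it the guest of the home of $b_i$: for $i=0$ this is flexibility, and for $i \ge 1$ that home has no guest. As $b_{i+1}$ is blocked, it is therefore dominant, and
\begin{equation}\label{eq:detour}
\text{every obstacle of $b_i$ on $K(b_{i+1})$ lies on $K(s(b_{i+1}))$.}
\end{equation}
Since $T(y)$ is a finite tree, we reach a free vertex $b_r$, possibly with $r=0$. The \emph{detour} $K'(y)$ is $b_0 \dots b_r$ followed by $K(s'(b_r))$. For each $i \le r$, the successor of $b_i$ on $K'(y)$ differs from $s(b_i)$. In particular, $K(y)$ and $K'(y)$ have only $y$ in common.

\medskip\noindent\textbf{Step 3: Chains.}
We partition $V(H)$ into directed paths, called \emph{chains}, as follows.
\begin{enumerate}[(a)]
\item For each flexible root $y$, independently, take $K(y)$ or $K'(y)$ with probability $1/2$ each.
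\item Consider a directed cycle of $D$. If it has at most one free vertex, delete one arc from it, namely the arc leaving the free vertex if there is one. We call the resulting chain \emph{closed}. Otherwise, delete the arcs leaving all its free vertices. Each resulting path ends in a free vertex $u$, and we extend it by $K(y)$ for a safe option $y$ of $u$.
\item The remaining vertices are acyclic, and if $u$ is a remaining dominant vertex then $s(u)$ also remains. The arcs $u\,s(u)$ split the remaining vertices into chains of the form $K(y)$.
\end{enumerate}
The chain of a dominant vertex $u$ always meets $P(u)$. Every chain contains at most $L+1$ free vertices. A chain which is not closed ends in a non-dominant vertex $z$, and each free vertex on it is followed by $K(y)$ for a safe option $y$, so it has at most one loose obstacle in $Z(z)$.

\begin{claim}\label{cl:chains}
Every chain is admissible. When the chains are contracted, each surviving edge at a dominant vertex joins it to one of its loose obstacles.
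\end{claim}
\begin{proof}
Let $u$ be a dominant vertex on a chain $C$, and let $w$ be an obstacle of $u$ which is not loose, say $w \in K(y)$ for a blocked option $y$. If $y$ is not the successor of $u$ on $C$, then $K(y)$ is another chain, and both chains meet $P(u)$. If $y$ is the successor of $u$, then $C$ is a detour with $u = b_i$ and $y = b_{i+1}$ for some $i<r$. By \eqref{eq:detour} we have $w \in K(s(y))$. This is another chain, and both chains meet $P(y)$. In either case $w \notin C$, and the edge $uw$, if present, does not survive. Edges from $u$ to $P(u)$ do not survive either, because $C$ meets $P(u)$.

If $u$ has a loose obstacle then it is free. In that case $u$ is either last on $C$ or followed by $K(y)$ for an open option $y$. So no obstacle of $u$ comes after $u$ on $C$. Finally, a chain which contains a whole cycle of $D$ contains nothing else. Thus Claim~\ref{cl:admissible} applies to every chain.
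\end{proof}

Contract the chains, give each of them the home of its first vertex, and let $\Gamma$ be the resulting graph. A part which had a guest contains no options, so it gains no further guest. Any other part contains at most one vertex which is not first on its chain. Hence we obtain a system, and it remains to show that it is scattered for some outcome of the coin tosses.

\medskip\noindent\textbf{Step 4: The three properties.}
Call a vertex of $H$ \emph{active} if it is incident to a surviving edge. By Claim~\ref{cl:chains}, an active vertex is either free or the non-dominant last vertex of its chain. So each chain has at most $L+2 \le 2L$ active vertices. Its degree in $\Gamma$ is at most $k+(L+1)\tau \le 2k$, which is \ref{S1}.

For \ref{S2}, let $Y$ be a set of at most $3k$ chains and let $Y'$ be the set of their active vertices, so $|Y'| \le 6kL$. A chain with at least $\theta k$ neighbours in $Y$ contains a vertex with at least $\theta k/(2L)$ neighbours in $Y'$. If there were $h$ such chains, then by inclusion--exclusion
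\[
|Y'| \ge h \cdot \frac{\theta k}{2L} - h^2 \Delta_2(G) \ge \frac{kL^2}{2} - k > 6kL,
\]
a contradiction.

For \ref{S3}, fix a non-dominant vertex $z$ and a part $P$ of $H$ with $z \notin P$, and let $g = |P \setminus N_H(z)|$. Then $g \ge \tau$, and $g \ge k/3$ unless $P = P(z)$. Moreover, $z$ has fewer than $g$ neighbours outside $P$. Call $y \in P^\circ$ \emph{ordinary} if it is a root which is either flexible or not dominant. At most $\tau+2$ vertices of $P$ are not ordinary: its guest, the options of one vertex, and one vertex having the guest of $P$ as an option. If $P=P(z)$, then all vertices of $P$ are ordinary.

For ordinary $y \in P \setminus N_H(z)$, let $I_y$ indicate that the chain of $y$ contains a neighbour of $z$. This chain lies in $T(y)$ and meets $P$ only in $y$, and any vertex other than $y$ lies on it with probability at most $1/2$. The variables $I_y$ are independent and the sets $T(y)$ are disjoint, so $\E \sum_y I_y \le g/2$. By Lemma~\ref{lem:chernoff} we have $\sum_y I_y \le 2g/3$ except with probability $e^{-\tau/54}$. There are at most $4^L$ pairs $(z,P)$, so we can fix an outcome in which this bound holds for all of them.

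Now let $C$ be a chain which does not meet $P$. If $C$ is closed, then its degree in $\Gamma$ is less than $\tau$ and there is nothing to prove. Otherwise let $z$ be its last vertex. If $P = P(z)$, then at least $\tau/3$ of the chains meeting $P$ contain no neighbour of $z$. They lie in $Z(z)$, so the free vertices of $C$ send at most $L+1$ surviving edges to them. If $P \ne P(z)$, then at least $k/9-\tau-2$ of the chains meeting $P$ contain no neighbour of $z$, and the free vertices of $C$ have at most $(L+1)\tau$ surviving edges in total. In both cases at least $\tau/4 \ge \beta k$ of the chains meeting $P$ are not adjacent to $C$ in $\Gamma$.
\end{proof}

\section{Colouring scattered systems}\label{sec:colouring}

Theorem~\ref{thm:main} is now reduced to the following statement.

\begin{proposition}\label{prop:colour}
Every scattered system with at most $2^L$ vertices has a colouring.
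\end{proposition}

\paragraph{Proof overview.}
As in~\cite{LS08}, we colour essentially one part at a time using a perfect matching between its vertices and the colours, and we make the few vertices with many neighbours in a common part into a clique. We arrange that these vertices are coloured before that part. To keep the matchings available, we choose them at random and keep a weight on every pair of a vertex and a colour. A weight drops to zero when the colour appears on a neighbour, and otherwise it grows just enough to preserve its expectation. Such weights originate in the work of Johansson~\cite{Joh} on triangle-free graphs; a sequential version analysed by martingales appears in~\cite{BSVW}. The weights in each part stay close to a doubly stochastic matrix, and property \ref{S2} keeps them bounded, even though a vertex may have more than $k$ neighbours.

\subsection{Blocks and weights}

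Fix a scattered system with graph $\Gamma$ and at most $2^L$ vertices. A vertex is \emph{heavy} for a part $P$ if it has at least $\theta k$ neighbours in $P^\circ$. Let $W(P)$ be the set of these vertices. Then $|W(P)|<h$ and $W(P) \cap P = \varnothing$, and every vertex is heavy for at most $2/\theta$ parts.

\begin{lemma}\label{lem:blocks}
There is a partition of $V(\Gamma)$ into a sequence of blocks $B_1,B_2,\dots$, consisting of singletons and of one \emph{main block} $B_P \subseteq P^\circ$ for each part $P$, such that:
\begin{enumerate}[leftmargin=3.2em, label=(B\arabic*)]
\item\label{B1} $|P \setminus B_P| \le h+2$, and all vertices of $W(P) \cup (P \setminus B_P)$ precede $B_P$,
\item\label{B2} every vertex $v$ is preceded by at most one vertex whose home has $v$ as its guest.
\end{enumerate}
\end{lemma}
\begin{proof}
We build the sequence backwards. A part $P$ is \emph{untouched} if $B_P$ has not been placed yet, and \emph{started} if $B_P$ has been placed but some vertex of $P^\circ$ has not. A vertex is \emph{wanted} if it is heavy for an untouched part, or is the guest of an untouched or started part. The set of wanted vertices can only shrink, and until the last step we place only unwanted vertices.

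If a started part is the home of an unplaced unwanted vertex, place that vertex as a singleton. Otherwise, suppose that there are $f$ untouched parts and $a$ started parts. At most $(h+1)f+a$ vertices are wanted, and at least $a$ of them have a started home. So if $f>0$, some untouched part $P$ is the home of at most $h+1$ wanted vertices. Place the unwanted vertices of $P^\circ$ as the block $B_P$. This ensures \ref{B1}, and every vertex placed so far precedes all vertices whose home has it as a guest.

If $f=0$, then every unplaced vertex is the guest of a started part, so there are at most $a$ unplaced vertices. Hence each started part is the home of exactly one unplaced vertex, and each unplaced vertex is the guest of exactly one started part. Placing these vertices as singletons in any order gives \ref{B2}.
\end{proof}

Let $\Gamma^+$ be obtained from $\Gamma$ by making each of the sets $W(P)$ and $P \setminus B_P$ a clique, and put $h' = 3L^{19} \le \theta k$. By \ref{B1} and \ref{B2}, a vertex gains at most $2h/\theta+h+2 \le h'$ new neighbours in earlier blocks. It also gains at most $2h/\theta+1 \le h'$ new neighbours in any main block, because the only vertex of $Q \setminus B_Q$ which can lie in a main block is the guest of $Q$.

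Let $N^-(v)$ be the set of $\Gamma^+$-neighbours of $v$ in earlier blocks, except that for $v \in B_P$ we leave out the vertices of $W(P)$. These sets have the following properties:
\begin{enumerate}[leftmargin=3.2em, label=(N\arabic*)]
\item\label{N1} $|N^-(v)| \le 3k$, and $|N^-(v) \cap B| \le 2\theta k$ for every block $B$,
\item\label{N2} for every vertex $z$ and block $B$, at most $2\theta k$ vertices $v \in B$ have $z \in N^-(v)$,
\item\label{N3} for every $v$, at most $10L^{27}$ vertices $z$ lie in $N^-(u)$ for more than $2\theta k$ vertices $u \in N^-(v)$.
\end{enumerate}
Property \ref{N1} holds because a vertex which comes after $B_P$ is not heavy for $P$, and \ref{N2} because heavy vertices were left out. A vertex $z$ as in \ref{N3} either has at least $\theta k$ neighbours in $N^-(v)$ already in $\Gamma$, or is a new earlier neighbour of at least $\theta k$ vertices of $N^-(v)$. By \ref{S2}, there are at most $h+3h'/\theta \le 10L^{27}$ such vertices.

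For $w \in W(P)$ let $U(w,P) = B_P \setminus N_{\Gamma^+}(w)$. By \ref{S3} we have $|U(w,P)| \ge \beta k-(h+2)-h' \ge \beta k/2$. We say that $w \in W(P)$ is \emph{big} for $P$ if $|U(w,P)| < k/2$. In this case $w$ has more than $k/3$ neighbours in $P^\circ$ in the graph $\Gamma$, so a vertex is big for at most six parts. Let $\omega_v(w)$ be the sum of $|N^-(v) \cap B_P|$ over the parts $P$ for which $w$ is big. By \ref{N1},
\begin{equation}\label{eq:omega}
\omega_v(w) \le 12\theta k \qquad\text{and}\qquad \sum_w \omega_v(w) \le 3kh.
\end{equation}

We colour the blocks in order and denote the partial colouring by $\phi$. At step $t$ we draw an injective colouring of $B_t$ from a distribution which depends on the previous steps. For $u \in B_t$, let $x(u,c)$ be the probability that $u$ receives colour $c$. Let $J_t(v,c)$ indicate that $c$ is given to a vertex of $N^-(v) \cap B_t$. Since no colour is repeated in $B_t$, the conditional expectation of $J_t(v,c)$ is
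\[
a_t(v,c) = \sum_{u \in N^-(v) \cap B_t} x(u,c).
\]
The weights are defined for all vertices $v$ and colours $c \in [k]$ by
\begin{equation}\label{eq:update}
\pi_0(v,c) = \frac1k, \qquad \pi_t(v,c) = \pi_{t-1}(v,c) \cdot \frac{1-J_t(v,c)}{1-a_t(v,c)}.
\end{equation}
Note that the weights of a vertex no longer change once its block is reached. Put $\eta = \beta/10$ and $M = e^{50}$. We say that time $t$ is \emph{good} if the following holds for all vertices $v$ and colours $c$:
\begin{enumerate}[leftmargin=3.2em, label=(G\arabic*)]
\item\label{G1} $|\pi_t(v,[k])-1| \le \eta$,
\item\label{G2} $\big|\pi_t(A,c)-|A|/k\big| \le \eta$ for every set $A$ of the form $B_P$ or $U(w,P)$,
\item\label{G3} $\pi_t(N^-(v),c) \le 4$,
\item\label{G4} $k\sum_{c' \in [k]} \pi_t(v,c')\pi_t(v',c') \le 1+2\eta$ for every $v' \neq v$ with $|N^-(v) \cap N^-(v')| \le k/L^4$,
\item\label{G5} the sum of $\omega_v(w)$ over the vertices $w \in B_1 \cup \dots \cup B_t$ of colour $c$ is at most $k/L^4$.
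\end{enumerate}
Time $0$ is good. We stop the process at the first time which is not good, and until then we use the distributions supplied by the next lemma.

\begin{lemma}\label{lem:step}
Suppose that the times $0,\dots,t-1$ are good. Then there is a distribution for step $t$ under which $\phi$ remains a proper colouring of $\Gamma^+$ and is injective on every part whose main block has been coloured. Moreover, for all $u \in B_t$, all vertices $v$ and all colours $c$:
\begin{enumerate}[(i)]
\item $x(u,c) \le 6M/(\beta k)$,
\item $x(u,c) \le 6\pi_{t-1}(u,c)$, unless $B_t = B_P$ and $c$ is the colour of a vertex which is big for $P$,
\item $a_t(v,c) \le 1/2$, $\sum_{s \le t} a_s(v,c) \le 25$, and $\pi_t(v,c) \le M/k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:good}
With probability $1-o(1)$ all times are good.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lemmas}.

\subsection{Proofs of Theorems~\ref{thm:random} and~\ref{thm:main}}

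\begin{proof}[Proof of Proposition~\ref{prop:colour}]
By Lemma~\ref{lem:good}, with positive probability the process colours every block. By Lemma~\ref{lem:step}, the result is a colouring of the system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in the introduction that $\schi(G) \ge \Delta+1$. Let $k = \Delta+1$ and $L = \lceil \log_2(2n) \rceil \le 2\log n$. After adding fewer than $k$ isolated vertices, $G$ has at most $2^L$ vertices. Since $\Delta \ge 2$ we have $\Delta_2(G) \ge 1$, and so for large $n$
\[
k \ge k/\Delta_2(G) \ge (L/2)^{40} \ge L^{39}.
\]
Propositions~\ref{prop:contract} and~\ref{prop:colour} now give a strong colouring with respect to any partition into sets of size $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
For $p \ge n^{-1/4}$ this is the result of Loh and Sudakov~\cite[Theorem 1.1(i)]{LS08} stated in the introduction. Suppose that $p < n^{-1/4}$. By Chebyshev's inequality applied to a single degree, a.a.s.\ $\Delta(G) \ge np/2$. By Lemma~\ref{lem:chernoff} and a union bound over pairs of vertices, a.a.s.
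\[
\Delta_2(G) \le 7np^2+3\log n \le \frac{np}{2(\log n)^{40}}.
\]
Hence Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:step} and~\ref{lem:good}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We use induction on $t$ and write $\pi = \pi_{t-1}$, so that $\pi \le M/k$. By \eqref{eq:update} we have $\pi(u,c)=0$ whenever $c$ appears on $N^-(u)$. If $B_t = \{u\}$ is a singleton, we take $x(u,c) = \pi(u,c)/\pi(u,[k])$. The colouring stays proper, and (i) and (ii) follow from \ref{G1}.

Suppose that $B_t = B_P$. By \ref{B1} the cliques $P \setminus B_P$ and $W(P)$ are already coloured. So the set $\Lambda = [k] \setminus \phi(P \setminus B_P)$ has size $m := |B_P| = (1-o(1))k$, and the vertices of $W(P)$ have distinct colours. Call $c \in \Lambda$ \emph{special} if $c = \phi(w)$ for some $w \in W(P)$. Define a matrix $q$ on $B_P \times \Lambda$ by $q(u,c) = \pi(u,c)$ if $c$ is not special, and for special $c = \phi(w)$ by
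\[
q(u,c) = \begin{cases} \pi(u,c)/\pi(U(w,P),c), & \text{if } u \in U(w,P),\\ 0, & \text{otherwise.} \end{cases}
\]
By \ref{G2} the denominator is at least $\beta/3$, and it is at least $1/3$ unless $w$ is big for $P$. Any bijection $B_P \to \Lambda$ which uses only positive entries of $q$ keeps $\phi$ proper and makes it injective on $P$. To obtain a distribution satisfying (i) and (ii) it therefore suffices, by Lemma~\ref{lem:matching}, to show that
\begin{equation}\label{eq:cut}
2q(A,Y) \ge |A|+|Y|-m \qquad \text{for all } A \subseteq B_P \text{ and } Y \subseteq \Lambda.
\end{equation}

In each row, the special entries of $q$ sum to at most $3Mh/(\beta k) = o(1)$, and all other entries are at most $M/k$. Together with \ref{G1} and \ref{G2}, this shows that all row and column sums of $q$ are $1+o(1)$. Write $\bar A = B_P \setminus A$ and $\bar Y = \Lambda \setminus Y$. We may assume that the right-hand side of \eqref{eq:cut} is positive, that is, $|\bar Y|<|A|$ and $|\bar A|<|Y|$. Put $\delta = 1/(10M)$. If $|A| \le \delta k$, then
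\[
q(A,\bar Y) \le |A|\big(|\bar Y|M/k+o(1)\big) \le |A|/5,
\]
so $2q(A,Y) \ge |A|$ and \eqref{eq:cut} holds. Similarly, if $|Y| \le \delta k$, then $q(\bar A,Y) \le |\bar A|(|Y|M/k+o(1)) \le |Y|/5$, so $2q(A,Y) \ge |Y|$.

Suppose now that $|A|,|Y| > \delta k$. By \ref{N1} and \ref{N2},
\[
\sum_{v,v' \in B_P} |N^-(v) \cap N^-(v')| \le k \cdot 3k \cdot 2\theta k = 6k^3/L^8.
\]
Hence \ref{G4} applies to all but $o(k^2)$ pairs $v,v' \in B_P$. For the other pairs we use $\pi \le M/k$, and we obtain $\sum_{c \in [k]} \pi(A,c)^2 \le |A|^2/k+o(k)$. As $\pi(A,[k]) \ge (1-\eta)|A|$ by \ref{G1}, it follows that
\[
\sum_{c \in [k]} \big(\pi(A,c)-|A|/k\big)^2 = o(k).
\]
By the Cauchy--Schwarz inequality, $\pi(A,Y) \ge |A||Y|/k-o(k)$. The special columns contribute at most $2h = o(k)$ to $\pi(A,Y)$, by \ref{G2}. Therefore
\[
2q(A,Y) \ge 2|A||Y|/k-o(k) \ge |A||Y|/m \ge |A|+|Y|-m,
\]
which proves \eqref{eq:cut}.

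It remains to check (iii). By (i) and \ref{N1} we have $a_t(v,c) \le 12M\theta/\beta \le 1/2$. Next, $\sum_{s \le t} a_s(v,c)$ is the sum of $x(u,c)$ over the vertices $u \in N^-(v)$ in the first $t$ blocks. The weights of such a vertex at the step when it is coloured equal its weights at time $t-1$. So by \ref{G3}, the terms covered by (ii) contribute at most $24$. By \ref{G5} there are at most $k/L^4$ other terms, and by (i) they contribute at most $6M/L \le 1$. Finally, $(1-a)^{-1} \le e^{2a}$ for $0 \le a \le 1/2$, so \eqref{eq:update} gives $\pi_t(v,c) \le e^{50}/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Properties \ref{G1}--\ref{G5} consist of $2^{O(L)}$ inequalities. It suffices to show that each of them fails at some time with probability at most $\exp(-\Omega(L^2))$. We set all increments below to zero after the process has stopped, so the bounds of Lemma~\ref{lem:step} hold at every step that we consider. As in Lemma~\ref{lem:freedman}, a bar denotes expectation conditioned on the previous steps.

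The first three properties concern sums $\Phi_t = \sum_{(u,c) \in I} \pi_t(u,c)$ over sets $I$ of at most $3k$ pairs. By \eqref{eq:update},
\[
\Phi_t-\Phi_{t-1} = \bar\xi_t-\xi_t, \qquad\text{where}\qquad
\xi_t = \sum_{(u,c) \in I} \frac{\pi_{t-1}(u,c)J_t(u,c)}{1-a_t(u,c)} \le \frac{2M}{k} \sum_{(u,c) \in I} J_t(u,c).
\]
By Lemma~\ref{lem:step}(iii) we have $\sum_t \bar\xi_t \le (2M/k) \cdot 25|I| \le 150M$.

\medskip\noindent\emph{Properties \ref{G1} and \ref{G2}.}
For $I = \{v\} \times [k]$, the last sum is at most $2\theta k$ by \ref{N1}. For $I = A \times \{c\}$ with $A \subseteq B_P$, the same bound follows from \ref{N2}, since at most one vertex of $B_t$ receives $c$. So $\xi_t \le 4M\theta$. By Lemma~\ref{lem:freedman}, the probability that $|\Phi_t-\Phi_0|$ ever reaches $\eta$ is $\exp(-\Omega(\eta^2/\theta)) = \exp(-\Omega(L^2))$.

\medskip\noindent\emph{Property \ref{G3}.}
Here $I = N^-(v) \times \{c\}$, we have $\Phi_0 \le 3$, and we only need an upper bound. Let $\xi_t' = 0$ if step $t$ gives colour $c$ to one of the at most $10L^{27}$ exceptional vertices of \ref{N3}, and let $\xi_t' = \xi_t$ otherwise. Then $\xi_t' \le 4M\theta$ and $\xi_t' \le \xi_t \le 6M$. By Lemma~\ref{lem:step}(i),
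\[
\sum_t (\bar\xi_t-\bar\xi_t') \le 6M \cdot 10L^{27} \cdot \frac{6M}{\beta k} = o(1).
\]
Thus $\Phi_t \le 3+o(1)+\sum_{s \le t}(\bar\xi_s'-\xi_s')$, and Lemma~\ref{lem:freedman} applies as before.

\medskip\noindent\emph{Property \ref{G4}.}
Let $\Psi_t = k\sum_c \pi_t(v,c)\pi_t(v',c)$, so $\Psi_0 = 1$. Suppressing $t$ and $c$, write $\pi,a,J$ for $\pi_{t-1}(v,c), a_t(v,c), J_t(v,c)$, and write $\pi',a',J'$ for the same quantities at $v'$. Let $b$ be the sum of $x(u,c)$ over $u \in N^-(v) \cap N^-(v') \cap B_t$. Then $\max\{J,J'\}$ has conditional expectation $a+a'-b$, and so
\[
\bar\Psi_t = k\sum_c \pi\pi' \, \frac{1-a-a'+b}{(1-a)(1-a')} \le \Psi_{t-1}+\frac{4M^2}{k}\sum_c b.
\]
The sum of $b$ over all colours and steps is at most $|N^-(v) \cap N^-(v')| \le k/L^4$. The total drift is therefore at most $4M^2/L^4 \le \eta$. Moreover, $\Psi_t-\bar\Psi_t = \bar\xi_t-\xi_t$ for
\[
\xi_t = k\sum_c \frac{\pi\pi'\max\{J,J'\}}{(1-a)(1-a')} \le \frac{4M^2}{k}\,\big|(N^-(v) \cup N^-(v')) \cap B_t\big|.
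\]
By \ref{N1} we have $\xi_t \le 16M^2\theta$ and $\sum_t \bar\xi_t \le 24M^2$. Lemma~\ref{lem:freedman} with deviation $\eta$ again gives the bound $\exp(-\Omega(L^2))$.

\medskip\noindent\emph{Property \ref{G5}.}
Let $\xi_t = \omega_v(w)$ if a vertex $w \in B_t$ receives colour $c$, and let $\xi_t = 0$ if none does. By \eqref{eq:omega} and Lemma~\ref{lem:step}(i) we have $\xi_t \le 12\theta k$ and $\sum_t \bar\xi_t \le 18Mh/\beta \le k/(2L^4)$. By Lemma~\ref{lem:freedman} with $a = \mu = k/(2L^4)$, the sum of the $\xi_t$ exceeds $k/L^4$ with probability $\exp(-\Omega(L^4))$.
\end{proof}

\end{document}
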